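\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}

\title[Metastability at finite levels]
{Metastability at finite levels of the Furstenberg-Zimmer tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Avigad and Towsner proved that, as far as finitely many given
  functions can detect, a measure-preserving system is approximately
  weak mixing of all orders relative to some level of the
  Furstenberg-Zimmer tower below $\omega^{\omega^\omega}$. We give a
  short proof, consisting of one van der Corput induction and one
  pigeonhole argument. It also lowers the bound to $\omega$, which is
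  optimal. For $k$ functions bounded by $1$ and an error of
  $\varepsilon$, at most $k^3/\varepsilon$ levels of the whole tower
  fail to have the required property.
\end{abstract}

\maketitle

\section{Introduction}

Let $\XX=(X,\mathcal B,\mu,T)$ be a measure-preserving system. Starting
from the trivial factor and repeatedly passing to the maximal compact
extension, one obtains a transfinite sequence of factors
$(\YY_\alpha)$, the \emph{Furstenberg-Zimmer tower}
\cite{furstenberg:77,zimmer:76}. Relative to the factor at which the
tower stops growing, $\XX$ is weak mixing of all orders. This is a
central step in the proof of Szemer\'edi's theorem given in
\cite{furstenberg:katznelson:78,furstenberg:et:al:82}.

The tower can have any countable height \cite{beleznay:foreman:96}.
Avigad and Towsner \cite{avigad:towsner:10} showed that an approximate
form of weak mixing of all orders, which suffices for Szemer\'edi's
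theorem, nevertheless appears below level $\omega^{\omega^\omega}$.
Their proof uses a metastable mean ergodic theorem, iterated relative
squares of $\XX$, and a series of lemmas for thinning out transfinite
sequences of ordinals. Towsner \cite{towsner:09} extended that method to
polynomial and multidimensional averages. For correlations of two
functions Avigad and Towsner obtained the bound $\omega$, and they left
open whether $\omega$ is enough in general.

We prove their theorem, with the bound $\omega$, without any of these
tools. The idea is to compare two levels of the tower. We show that, for
the purpose of computing $k$-fold correlations conditioned on
$\YY_\alpha$, every function may be replaced by its projection on
$\YY_{\alpha+k-1}$, with an error that tends to zero on average. It then
suffices to find an $\alpha$ for which the projections of the given
functions on $\YY_\alpha$ and $\YY_{\alpha+k-1}$ are close, and every
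large finite $\alpha$ will do.

Both steps have precedents. The first is a conditional version of
Furstenberg's theorem \cite{furstenberg:77} that a finite level of the
tower is characteristic for multiple ergodic averages. Frantzikinakis
\cite[Theorem 5.2]{frantzikinakis:04} derives that theorem using van der
Corput's lemma, and an induction that spends one level of the tower on
each use of the lemma appears in the work of Assani and Presser
\cite{assani:presser:12} on return times. For ergodic systems, the case
$\alpha=0$ of the first step follows from results of Bergelson, Host,
and Kra \cite{bergelson:host:kra:05}. The second step is the familiar
energy increment argument, which Avigad and Towsner also use
\cite[Theorem 5.1]{avigad:towsner:10}. Our contribution is to observe
that the induction can be run over an arbitrary level $\YY_\alpha$, by
carrying along $\YY_\alpha$-measurable weights, and that the two steps
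then give the whole theorem.

Section~\ref{preliminaries:section} fixes notation and recalls three
standard facts, and Section~\ref{results:section} states the results.
The two steps are carried out in Sections~\ref{characteristic:section}
and~\ref{all:orders:section}. So that nothing is left to citation,
Section~\ref{compact:section} proves the two standard facts that concern
the tower. Section~\ref{logic:section} explains why the large ordinals
disappear. Numbered references to \cite{avigad:towsner:10} are to the
arXiv version.

\section{Preliminaries}
\label{preliminaries:section}

We normalize the finite measure $\mu$ so that $\mu(X)=1$. The
transformation $T$ need not be ergodic or invertible. Functions are
real-valued, $Tf$ means $f\circ T$, and $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ are the norm and inner product of
$L^2(\XX)$. As in \cite{avigad:towsner:10}, a \emph{factor} is a closed
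$T$-invariant subspace $\YY$ of $L^2(\XX)$ that contains the constants
and is closed under $f\mapsto\max(f,0)$. Equivalently, it is the $L^2$
space of an invariant sub-$\sigma$-algebra, whose sets are said to be
\emph{in $\YY$}. The orthogonal projection on $\YY$ is the conditional
expectation $E(\cdot\mid\YY)$. We write $|f|_\YY$ for the function
$E(f^2\mid\YY)^{1/2}$.

\begin{definition}
  A function $f\in L^2(\XX)$ is \emph{almost periodic relative to $\YY$}
  if for each $\eta>0$ there is a finite set $G\subseteq L^2(\XX)$ such
  that, for every $n\geq0$,
  \[
  \min_{g\in G}|T^nf-g|_\YY\leq\eta\quad\text{almost everywhere.}
  \]
\end{definition}

When $T$ is invertible it is customary to let $n$ range over all the
integers; our proofs apply with either convention. The almost periodic
functions form a $T$-invariant vector space, which is closed under
$f\mapsto\max(f,0)$ and contains the bounded elements of $\YY$. Its
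closure is therefore a factor $Z(\YY)\supseteq\YY$, the \emph{maximal
compact extension} of $\YY$. The tower is defined by letting $\YY_0$ be
the constants, $\YY_{\alpha+1}=Z(\YY_\alpha)$, and $\YY_\lambda$ the
closure of $\bigcup_{\alpha<\lambda}\YY_\alpha$ for limit $\lambda$. We
abbreviate $E(\cdot\mid\YY_\alpha)$ to $E_\alpha$.

We need two properties of the tower.

\begin{lemma}
\label{invariance:lemma}
For every $\alpha$ we have $T\YY_\alpha=\YY_\alpha$, and hence
$E_\alpha T=TE_\alpha$.
\end{lemma}

\begin{lemma}
\label{dichotomy:lemma}
If $f\in L^\infty(\XX)$ and $E_{\alpha+1}f=0$, then
\[
\lim_{m\to\infty}\frac1m\sum_{i<m}\|E_\alpha(fT^if)\|^2=0.
\]
\end{lemma}

The first is immediate for invertible $T$ under the two-sided
convention. The second is the classical dichotomy between relative
compactness and relative weak mixing \cite[Chapter 6]{furstenberg:81},
which is also taken as known in \cite[Section 2]{avigad:towsner:10}.
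Both are proved in Section~\ref{compact:section}. The only other tool is
van der Corput's lemma (see \cite{bergelson:87}).

\begin{lemma}
\label{vdc:lemma}
Let $(v_i)$ be a bounded sequence in a Hilbert space, and put
\[
c_h=\limsup_{m\to\infty}\frac1m\sum_{i<m}|\langle v_i,v_{i+h}\rangle|.
\]
If $\frac1H\sum_{h<H}c_h\to0$ as $H\to\infty$, then
$\frac1m\sum_{i<m}v_i\to0$ in norm.
\end{lemma}

\begin{proof}
Replacing each $v_i$ by $\frac1H\sum_{h<H}v_{i+h}$ changes the $m$th
average by $O(H/m)$. So, by convexity, for every $H$,
\[
\limsup_{m\to\infty}\Big\|\frac1m\sum_{i<m}v_i\Big\|^2
\leq\frac1{H^2}\sum_{h,h'<H}c_{|h-h'|}\leq\frac2H\sum_{h<H}c_h.
\qedhere
\]
\end{proof}

\section{Main results}
\label{results:section}

The main theorem of Avigad and Towsner
\cite[Theorem 3.1]{avigad:towsner:10} is the following statement, with
$\alpha<\omega^{\omega^\omega}$ in place of our bound on $\alpha$.

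\begin{theorem}
\label{main:theorem}
Let $k\geq1$ and $B,\varepsilon>0$, and let $f_0,\ldots,f_{k-1}$ satisfy
$\|f_l\|_\infty\leq B$. There are natural numbers $n$ and
$\alpha\leq k^3B^{2k}/\varepsilon$ such that, for every $m\geq n$,
\begin{equation}
\label{main:eq}
\frac1m\sum_{i<m}\int\Big(E\Big(\prod_{l<k}T^{li}f_l\Bigm|\YY_\alpha\Big)
-\prod_{l<k}T^{li}E(f_l\mid\YY_\alpha)\Big)^2d\mu<\varepsilon.
\end{equation}
\end{theorem}

Already for $k=2$, no finite bound on $\alpha$ works for all functions
and all $\varepsilon$ \cite[Section 3]{avigad:towsner:10}. So $\omega$
is the least ordinal that can replace $\omega^{\omega^\omega}$.

Avigad and Towsner obtain their theorem from a stronger one, in which a
single $n$ serves for many levels. Our argument gives this as well.

\begin{theorem}
\label{many:theorem}
With the same data, let $\sigma_0<\sigma_1<\cdots$ be any ordinals. For
all natural numbers $p$, with at most $k^3B^{2k}/\varepsilon$
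exceptions, there is an $n$ such that \eqref{main:eq} holds for every
$m\geq n$ and every $\alpha$ with $\sigma_p\leq\alpha\leq\sigma_{p+1}$.
\end{theorem}

In particular, there are at most $k^3B^{2k}/\varepsilon$ ordinals
$\alpha$ for which no $n$ works, since any finite set of them can be
listed at the start of a sequence $(\sigma_p)$.

To compare this with \cite[Lemma 6.8(1)]{avigad:towsner:10}, let
$\tau\geq\omega$ and let $(s_\xi)_{\xi\leq\tau^2}$ be a strictly
increasing sequence of ordinals. Taking $\sigma_p=s_{\tau\cdot p}$, we
find a block $(s_{\tau\cdot p+\xi})_{\xi\leq\tau}$ such that one $n$
works at every level between its endpoints. So the exponent in that
lemma, there bounded by $\omega^{k^{2k}}$, can be taken to be $2$.

The proof also yields the companion result on norm convergence
\cite[Corollary 3.2]{avigad:towsner:10}, with the products indexed from
$l=1$ as in \cite[Lemma 6.8(2)]{avigad:towsner:10}. As Avigad and
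Towsner point out, this goes back to Furstenberg \cite{furstenberg:77}.

\begin{corollary}
\label{norm:corollary}
If $f_1,\ldots,f_k\in L^\infty(\XX)$ and $\beta\geq k$, then
\[
\lim_{m\to\infty}\Big\|\frac1m\sum_{i<m}\Big(\prod_{l=1}^kT^{li}f_l-
\prod_{l=1}^kT^{li}E(f_l\mid\YY_\beta)\Big)\Big\|=0.
\]
\end{corollary}

\section{Comparing two levels of the tower}
\label{characteristic:section}

For a tuple $\vec f=(f_0,\ldots,f_{k-1})$ of bounded functions, write
\[
P_i(\vec f)=\prod_{l<k}T^{li}f_l,\qquad
E_\beta\vec f=(E_\beta f_0,\ldots,E_\beta f_{k-1}).
\]
Changing one entry at a time gives
\begin{equation}
\label{telescope:eq}
P_i(\vec f)-P_i(\vec g)=
\sum_{j<k}P_i(f_0,\ldots,f_{j-1},\,f_j-g_j,\,g_{j+1},\ldots,g_{k-1}).
\end{equation}
Call a sequence $(a_i)$ in $L^2(\XX)$ \emph{null} if
$\frac1m\sum_{i<m}\|a_i\|^2\to0$. Finite sums of null sequences are
null, and a null sequence also satisfies $\frac1m\sum_{i<m}\|a_i\|\to0$.

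\begin{lemma}
\label{key:lemma}
If $\vec f$ is a $k$-tuple of bounded functions and
$\beta\geq\alpha+(k-1)$, then the sequence
$E_\alpha P_i(\vec f)-E_\alpha P_i(E_\beta\vec f)$ is null.
\end{lemma}

\begin{proof}
We use induction on $k$. Apply \eqref{telescope:eq} with
$\vec g=E_\beta\vec f$. The term $j=0$ is $f_0-E_\beta f_0$ times a
bounded element of $\YY_\beta$, so it is annihilated by
$E_\alpha=E_\alpha E_\beta$. This settles the case $k=1$. In each
remaining term, the $j$th entry is orthogonal to $\YY_\beta$. After
renaming and rescaling, it is therefore enough to prove the following:
\begin{quote}
if $\|f_l\|_\infty\leq1$ for all $l<k$, and $E_\beta f_j=0$ for some
$j$ with $1\leq j<k$, then the sequence $u_i=E_\alpha P_i(\vec f)$ is
null.
\end{quote}

Put $v_i=u_i\prod_{l=1}^{k-1}T^{li}f_l$. Then
$\|u_i\|^2=\langle u_i,P_i(\vec f)\rangle=\langle f_0,v_i\rangle$, so it
suffices to show that $\frac1m\sum_{i<m}v_i\to0$. We check the
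hypothesis of Lemma~\ref{vdc:lemma}. For $h\geq0$, consider the
$(k-1)$-tuple
\[
\vec g_h=(f_1T^hf_1,\ f_2T^{2h}f_2,\ \ldots,\ f_{k-1}T^{(k-1)h}f_{k-1}).
\]
We have $v_iv_{i+h}=u_iu_{i+h}\,T^iP_i(\vec g_h)$. The weight
$u_iu_{i+h}$ lies in $\YY_\alpha$ and is bounded by $1$, so
Lemma~\ref{invariance:lemma} gives
\[
|\langle v_i,v_{i+h}\rangle|\leq\|E_\alpha T^iP_i(\vec g_h)\|
=\|E_\alpha P_i(\vec g_h)\|.
\]

Let $\gamma=\alpha+(k-2)$. By the inductive hypothesis,
$E_\alpha P_i(\vec g_h)$ differs from $E_\alpha P_i(E_\gamma\vec g_h)$
by a null sequence. The product $P_i(E_\gamma\vec g_h)$ has a shift of
$E_\gamma(f_jT^{jh}f_j)$ as one of its terms, and the other terms are
bounded by $1$. Hence, in the notation of Lemma~\ref{vdc:lemma},
\[
c_h\leq\|E_\gamma(f_jT^{jh}f_j)\|.
\]
Since $\gamma+1\leq\beta$, we have $E_{\gamma+1}f_j=0$. By the
Cauchy-Schwarz inequality and Lemma~\ref{dichotomy:lemma},
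\[
\Big(\frac1H\sum_{h<H}c_h\Big)^2\leq
j\cdot\frac1{jH}\sum_{h<jH}\|E_\gamma(f_jT^hf_j)\|^2\longrightarrow0.
\qedhere
\]
\end{proof}

The proof that $\frac1m\sum_{i<m}v_i\to0$ used nothing about the $u_i$
except that they lie in $\YY_\alpha$ and are bounded by $1$. Taking
$u_i=1$ and $\alpha=0$, with $k+1$ in place of $k$, shows that
$\frac1m\sum_{i<m}\prod_{l=1}^kT^{li}f_l\to0$ whenever some $f_j$ is
orthogonal to $\YY_k$. Corollary~\ref{norm:corollary} follows by
telescoping as in \eqref{telescope:eq}.

\section{Approximating weak mixing of all orders}
\label{all:orders:section}

Dividing each $f_l$ by $B$ divides the left side of \eqref{main:eq} by
$B^{2k}$, so we may assume that $B=1$. At level $\delta$, that left side
is
\[
D_m(\delta)=\frac1m\sum_{i<m}
\|E_\delta P_i(\vec f)-P_i(E_\delta\vec f)\|^2.
\]

\begin{lemma}
\label{defect:lemma}
If $\beta\geq\alpha+(k-1)$, there is a sequence $r_m\to0$ such that, for
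all $m\geq1$ and all $\delta\leq\alpha$,
\[
D_m(\delta)^{1/2}\leq r_m+\sum_{l<k}\|E_\beta f_l-E_\delta f_l\|.
\]
\end{lemma}

\begin{proof}
Let $(a_i)$ be the null sequence of Lemma~\ref{key:lemma}, and let
$r_m=(\frac1m\sum_{i<m}\|a_i\|^2)^{1/2}$. Since
$E_\delta E_\alpha=E_\delta$ and $P_i(E_\delta\vec f)\in\YY_\delta$,
\[
E_\delta P_i(\vec f)-P_i(E_\delta\vec f)=E_\delta a_i+
E_\delta\big(P_i(E_\beta\vec f)-P_i(E_\delta\vec f)\big).
\]
The first term has norm at most $\|a_i\|$. By \eqref{telescope:eq}, the
second has norm at most $\sum_{l<k}\|E_\beta f_l-E_\delta f_l\|$. Now
apply Minkowski's inequality to the average over $i$.
\end{proof}

This already proves the theorem of Avigad and Towsner, with the bound
$\omega$. Take $\delta=\alpha$ finite and $\beta=\alpha+k-1$. Each
sequence $(E_\alpha f_l)_{\alpha<\omega}$ converges in norm, so the sum
in Lemma~\ref{defect:lemma} is less than $\sqrt\varepsilon$ once
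$\alpha$ is large, and then $D_m(\alpha)<\varepsilon$ for all large $m$.
For the explicit bounds, we count the levels at which the sum is large.

\begin{proof}[Proof of Theorems~\ref{main:theorem} and~\ref{many:theorem}]
Put $d_p=\sum_{l<k}\|E_{\sigma_{p+k}}f_l-E_{\sigma_p}f_l\|$. For each
$l$, the increments $E_{\sigma_{q+1}}f_l-E_{\sigma_q}f_l$ are pairwise
orthogonal, and their squared norms sum to at most $1$. Hence
\[
\sum_pd_p^2\leq k\sum_{l<k}\sum_p\sum_{q=p}^{p+k-1}
\|E_{\sigma_{q+1}}f_l-E_{\sigma_q}f_l\|^2\leq k^3.
\]
So $d_p^2<\varepsilon$ for all $p$, with at most $k^3/\varepsilon$
exceptions. For such a $p$, apply Lemma~\ref{defect:lemma} with
$\alpha=\sigma_{p+1}$ and $\beta=\sigma_{p+k}$. Whenever
$\sigma_p\leq\delta\leq\sigma_{p+1}$, we have
$\|E_\beta f_l-E_\delta f_l\|\leq\|E_\beta f_l-E_{\sigma_p}f_l\|$, and
so $D_m(\delta)\leq(r_m+d_p)^2$. This bound does not depend on $\delta$,
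and it is less than $\varepsilon$ for all large $m$. That proves
Theorem~\ref{many:theorem}.

For Theorem~\ref{main:theorem}, take $\sigma_p=p$. One of
$p=0,1,\ldots,\lfloor k^3/\varepsilon\rfloor$ is not an exception, and
we let $\alpha$ be that $p$.
\end{proof}

\section{Analyzing a single compact extension}
\label{compact:section}

We now supply proofs of the two standard facts quoted in
Section~\ref{preliminaries:section}. The first proof is needed only to
accommodate the one-sided definition of almost periodicity.

\begin{proof}[Proof of Lemma~\ref{invariance:lemma}]
If $T\YY_\alpha=\YY_\alpha$, then $Tf-TE_\alpha f$ is orthogonal to
$\YY_\alpha$ and $TE_\alpha f\in\YY_\alpha$, so $E_\alpha T=TE_\alpha$.
We prove $T\YY_\alpha=\YY_\alpha$ by induction on $\alpha$. It is clear
at $0$, and it passes to limits because an isometry maps closed
subspaces to closed subspaces.

Suppose $T\YY=\YY$, and let $\ZZ=Z(\YY)$. The spaces $T^n\ZZ$ form a
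decreasing sequence of factors containing $\YY$. So the operators
\[
R_n=E(\cdot\mid T^n\ZZ)-E(\cdot\mid T^{n+1}\ZZ)
\]
are mutually orthogonal projections, which commute with multiplication
by $\chi_C$ for every $C$ in $\YY$. In particular, $R_ng\to0$ for every
$g$. Let $f$ be almost periodic relative to $\YY$, let $\eta>0$, and
take $G$ as in the definition. For each $n$ there is a partition
$(C_g)_{g\in G}$ of $X$ into sets in $\YY$ with
$\|T^nf-\sum_g\chi_{C_g}g\|\leq\eta$. As $T$ is an isometry and
$f\in\ZZ$, we have $T^nR_0f=R_nT^nf$, and so
\[
\|R_0f\|=\|R_nT^nf\|\leq\eta+\sum_{g\in G}\|R_ng\|.
\]
Letting $n\to\infty$ and then $\eta\to0$ gives $R_0f=0$, that is,
$f\in T\ZZ$. Such $f$ are dense in $\ZZ$, so $T\ZZ=\ZZ$.
\end{proof}

The usual proof of the second fact uses Hilbert-Schmidt operators and
the relative square of $\XX$. The one below uses a conditional
Gram-Schmidt process, and is modeled on Tao's treatment of uniformly
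almost periodic functions \cite{tao:06}.

\begin{proof}[Proof of Lemma~\ref{dichotomy:lemma}]
Write $\YY=\YY_\alpha$ and $E=E_\alpha$, and assume
$\|f\|_\infty\leq1$. Put
\[
w_m=\frac1m\sum_{i<m}E(fT^if)\,T^if,\quad\text{so that}\quad
\langle f,w_m\rangle=\frac1m\sum_{i<m}\|E(fT^if)\|^2.
\]
Choose an infinite set $M$ of indices along which
$\langle f,w_m\rangle$ tends to its upper limit and $w_m$ converges
weakly, say to $w$. It suffices to show that $w$ is almost periodic
relative to $\YY$, for then $\langle f,w\rangle=0$.

Let $W$ be the set of all weak limits, along $M$, of averages
$\frac1m\sum_{i<m}b_iT^if$, where $(b_i)$ is a sequence in $\YY$ with
$\|b_i\|_\infty\leq1$. Then $w\in W$, and the elements of $W$ are
bounded by $1$. Shifting the index $i$ shows that $W$ is closed under
$T$, and under $T^{-1}$ if it exists. Also, a function that agrees with
an element of $W$ on each piece of a countable partition into sets in
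$\YY$ is itself in $W$, since the coefficients can be glued in the same
way.

Fix $\eta>0$. We define sets $A_r$ in $\YY$, functions $z_r\in W$, and
bounded functions $e_r$, for $r\geq1$. Given $e_s$ for $s<r$, let
\[
Q_rg=g-\sum_{s<r}E(ge_s)e_s,\qquad
A_r=\big\{\sup\nolimits_n|Q_rT^nw|_\YY>\eta\big\}.
\]
Gluing the functions $T^nw$, choose $z_r\in W$ with
$|Q_rz_r|_\YY>\eta$ on $A_r$. Let $e_r$ be $Q_rz_r/|Q_rz_r|_\YY$ on
$A_r$ and $0$ elsewhere. By induction, $E(e_re_s)=0$ for $s<r$,
$E(e_r^2)=\chi_{A_r}$, and $E(z_re_r)=|Q_rz_r|_\YY>\eta$ on $A_r$.
Moreover,
\[
|Q_rg|_\YY^2=|g|_\YY^2-\sum_{s<r}E(ge_s)^2.
\]
This shows that the sets $A_r$ decrease. With the Cauchy-Schwarz
inequality, it also gives $\sum_{r\leq N}|E(e_rT^if)|\leq\sqrt N$ for
all $i$ and $N$. So if $(b_{r,i})_i$ are the coefficients of $z_r$, then
\begin{align*}
N\eta\,\mu(A_N)&\leq\sum_{r\leq N}\int_{A_N}z_re_r\,d\mu\\
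&=\lim_{m\in M}\frac1m\sum_{i<m}\int_{A_N}
\sum_{r\leq N}b_{r,i}E(e_rT^if)\,d\mu\leq\sqrt N\,\mu(A_N).
\end{align*}
Taking $N>\eta^{-2}$, we get $\mu(A_N)=0$. Thus, for every $n$,
\[
\Big|T^nw-\sum_{r<N}E(e_rT^nw)\,e_r\Big|_\YY\leq\eta
\quad\text{almost everywhere.}
\]
The coefficients $E(e_rT^nw)$ take values in $[-1,1]$. Let $G$ be the
finite set of functions $\sum_{r<N}t_re_r$ in which each $t_r$ is an
integer multiple of $\eta/N$ in $[-1,1]$. Rounding the coefficients
gives $\min_{g\in G}|T^nw-g|_\YY\leq2\eta$ almost everywhere, so $w$ is
almost periodic.
\end{proof}

\section{Logical issues}
\label{logic:section}

Avigad and Towsner found their argument by applying a functional
interpretation to the proof in \cite{furstenberg:et:al:82}, which works
over a single factor throughout. Each limit in that proof becomes an
approximation that holds at many levels, and the approximations must
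then be made to hold at the same level. The van der Corput step needs a
number of them that is not bounded in advance. This is what forces
infinite exponents in \cite[Section 6]{avigad:towsner:10}, and the
induction on $k$ compounds them.

In Lemma~\ref{key:lemma}, by contrast, the two levels are allowed to
differ, and the conclusion is an exact limit that holds for every
$\alpha$ and every tuple. It can therefore be applied to all the tuples
$\vec g_h$ at no further cost. A level is chosen only once, at the end,
and only the original $k$ functions bear on the choice. As a result, the
proof of Theorem~\ref{main:theorem} involves finitely many levels of the
tower, and their number is bounded in terms of $k$, $B$, and
$\varepsilon$ alone. Like the original, it gives no bound on $n$.

\end{document}
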